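\documentclass[a4paper]{article}
\usepackage{fullpage,amsmath,amssymb,amsthm}
\usepackage[colorlinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem*{definition}{Definition}

\newcommand{\cC}{\mathcal{C}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cQ}{\mathcal{Q}}
\newcommand{\dist}{\operatorname{dist}}
\newcommand{\cut}{\operatorname{cut}}
\newcommand{\err}{\operatorname{err}}
\newcommand{\OPT}{\operatorname{opt}}

\title{Editing to Every Hereditary Class of Bounded Shrub-Depth\\ Has a Constant-Factor Approximation}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Cao and Xu proved that, under the Unique Games Conjecture, Cluster Deletion is harder to approximate than Cluster Editing, and they asked for a general reason why editing can be easier than one-sided modification. We give one. For every hereditary graph class of shrub-depth at most~$d$, the editing problem has a deterministic polynomial-time $O(d)$-approximation. Thus editing has a constant-factor approximation for every hereditary class that excludes some path as a vertex-minor; cluster graphs are one such class, of depth two. In contrast, deletion and completion can be NP-hard to approximate within $n^{1-\epsilon}$ already at depth one.

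The algorithm first moves the input to a nearby graph of bounded clique-width. We then show that on such graphs all of these editing problems, including Cluster Editing, admit polynomial-time approximation schemes.
\end{abstract}

\section{Introduction}

A graph class is \emph{hereditary} if it is closed under taking induced subgraphs. For such a class~$\cC$, the \emph{$\cC$-Editing} problem asks for the fewest edge insertions and deletions that turn a given graph into a member of~$\cC$. Allowing only deletions, or only insertions, gives \emph{$\cC$-Deletion} and \emph{$\cC$-Completion}. We assume throughout that $\cC$ contains graphs of every order.

The best understood target is the class of cluster graphs, the disjoint unions of cliques. Cluster Editing is APX-hard~\cite{cgw}. Starting with Bansal et al.~\cite{bbc}, a long line of work brought its approximation ratio down to $1.485+\epsilon$~\cite{acn,clusterlp}, and Azizeddin and Kipouridis~\cite{ak} have announced a ratio just below~$4/3$. Cluster Deletion has a $2$-approximation~\cite{vgw}, which Cao and Xu~\cite{caoxu} proved optimal under the Unique Games Conjecture. They noted that split graphs show a similar asymmetry, and asked whether these examples are isolated or have a common explanation.

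Constant-factor approximations for editing have mostly been found one class at a time. They are known, for instance, for a fixed number of clusters~\cite{gg}, for clusters of bounded size~\cite{pm}, for bipartite clustering~\cite{aalz}, and for binary matrices of fixed rank~\cite{ban,fomin}. The general results that we know of either require inputs of bounded degree~\cite{nss} or allow an additive error of~$\epsilon n^2$~\cite{as,fn}. Some restriction on the target is necessary, since a single forbidden induced subgraph can make edge modification very hard to approximate~\cite{bckp,bb}.

Our restriction is bounded shrub-depth, the dense counterpart of bounded tree-depth introduced by Ganian et al.~\cite{shrub}. A \emph{$(d,m)$-model} of a graph consists of a rooted tree whose leaves are the vertices, all at depth~$d$, and a coloring of the vertices with $m$ colors. Whether two vertices are adjacent must depend only on their colors and on the depth of their lowest common ancestor. A class has \emph{shrub-depth at most~$d$} if, for some~$m$, all its graphs have $(d,m)$-models.

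Depth one gives the classes whose adjacency matrices have bounded rank. Depth two contains cluster graphs, star forests, disjoint unions of bicliques, and more generally disjoint unions of graphs of bounded rank. Larger depths contain all classes of bounded tree-depth, and everything built from single vertices by a bounded number of rounds of taking disjoint unions and complementing an induced subgraph. Kwon et al.~\cite{kmow} proved that a class has bounded shrub-depth if and only if it excludes some path as a vertex-minor. Our main result covers all these classes and all their hereditary subclasses.

\begin{theorem}\label{thm:main}
Let $\cC$ be a hereditary class of shrub-depth at most~$d$. There is a deterministic polynomial-time $104d$-approximation algorithm for $\cC$-Editing.
\end{theorem}

The ratio depends on the depth alone. The number of colors and the forbidden subgraphs of~$\cC$ affect only the running time, including its exponent. We do not improve the ratios known for the particular problems above. Since Cluster Editing is APX-hard, the conclusion cannot be strengthened to an approximation scheme unless $\mathrm{P}=\mathrm{NP}$.

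Nothing comparable holds for one-sided modification, even if a solution always exists. Let $\mathcal{B}$ be the class of graphs with a $(1,3)$-model. It is hereditary and contains all edgeless graphs and all complete graphs.

\begin{theorem}\label{thm:one-sided}
For every fixed $\epsilon>0$, both $\mathcal{B}$-Deletion and $\mathcal{B}$-Completion are NP-hard to approximate within $n^{1-\epsilon}$ on $n$-vertex graphs.
\end{theorem}

One might try to prove Theorem~\ref{thm:main} by hitting the forbidden induced subgraphs. For cluster graphs this loses a factor of at most~$3/2$~\cite{at}, but in general the loss is unbounded. For example, let the target be the star forests and let the input be $K_{2,t}$, with $x$ and $y$ forming the small side. Removing either $x$ or $y$ leaves a star, so the single pair $xy$ lies in every forbidden induced subgraph. Yet at least $t-1$ edges must be deleted.

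We use instead a property that editing has and the one-sided problems lack: its cost is a metric. We may therefore pass through an intermediate graph outside~$\cC$, and later undo any of the modifications made on the way. The intermediate graph only has to be close to the input and structured enough for dynamic programming. The next two theorems supply the two steps.

\begin{theorem}\label{thm:reduction}
For all $d,m\ge 1$, there are a constant~$w$ and a polynomial-time algorithm that, given a graph~$G$, returns a graph~$H$ of clique-width at most~$w$ with the following property. If $k$ modifications turn $G$ into a graph with a $(d,m)$-model, then $H$ differs from $G$ in at most $26(2d-1)k$ pairs.
\end{theorem}

\begin{theorem}\label{thm:ptas}
Let $\cC$ be a hereditary class of bounded shrub-depth. On graphs of bounded clique-width, $\cC$-Editing has a polynomial-time $(1+\epsilon)$-approximation for every fixed $\epsilon>0$.
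\end{theorem}

Theorem~\ref{thm:ptas} cannot be made exact unless $\mathrm{P}=\mathrm{NP}$, because Cluster Editing is NP-hard on cographs~\cite{lafond}, which have clique-width at most two.

Our proofs build on several known ideas. Guessing a small sample is the standard tool for dense instances~\cite{akk,gg}; here one sample has to serve arbitrarily many parts of very different sizes. Our linear program and its rounding adapt the metric labeling algorithm of Kleinberg and Tardos~\cite{kt}, which also underlies recent algorithms for Cluster Editing~\cite{clusterlp}. Exchanging subtrees of a frequent type is familiar from model checking~\cite{gh}, and our dynamic program is of the usual kind for clique-width~\cite{egw}.

\section{The Reduction to Graphs of Bounded Width}

Graphs are finite, simple, and undirected. We write $G(u,v)=1$ if $uv$ is an edge of~$G$, and $G(u,v)=0$ otherwise. The set of neighbors of $v$ in the input graph is $N(v)$. For graphs on the same vertex set, $\dist(G,H)$ is the number of unordered pairs on which they differ. The minimum of $\dist(G,H)$ over $H\in\cC$ is denoted by $\OPT_\cC(G)$.

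A \emph{layout} of a set~$V$ is a rooted binary tree~$T$ with leaf set~$V$. For a node~$t$ of a rooted tree, $V_t$ is the set of leaves in its subtree. Given a graph on~$V$, we partition $V_t$ into \emph{$t$-classes}, putting two vertices together when they have the same neighbors outside~$V_t$. The \emph{width} of the graph along~$T$ is the largest number of $t$-classes at any node. We use three immediate facts.
\begin{itemize}
\item If $s$ is a descendant of~$t$, then every $s$-class is contained in a $t$-class.
\item If $a$ and $b$ are siblings, then an $a$-class and a $b$-class are joined by all possible edges or by none.
\item A layout induces a layout of each nonempty subset of~$V$, and passing to an induced subgraph does not increase the width.
\end{itemize}
This notion is known as module-width. A graph of width~$w$ along some layout has clique-width at most~$2w$~\cite{rao}. Conversely, for a graph of clique-width at most a constant~$k$, one can compute in polynomial time a rank-decomposition of width at most $3k+1$~\cite{os}, and hence a layout of width at most $2^{3k+1}$.

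For the rest of this section, fix the input graph~$G$, with vertex set~$V$ and $n=|V|$.

\begin{definition}[Predictor]
Let $X\subseteq V$. An \emph{$X$-predictor} is a function $A\colon V\times V\to\{0,1\}$, not necessarily symmetric, such that $A(u,v)$ depends only on $N(u)\cap X$ and $N(v)\cap X$. Its error on a set $P\subseteq V$ is
\[
 \err(A,P)=\bigl|\{(u,v)\in P\times(V\setminus P) : A(u,v)\ne G(u,v)\}\bigr|.
\]
\end{definition}

There are at most $2^{4^{|X|}}$ different $X$-predictors. The first lemma finds one small set~$X$ that predicts the boundaries of all parts of a partition. It assumes nothing about the edges inside the parts.

\begin{lemma}\label{lem:sample}
Let $\cP$ be a partition of~$V$, let $c$ be a coloring of~$V$ with $q$ colors, and let $R$ be a symmetric $q\times q$ matrix with entries in $\{0,1\}$. Let $k$ be the number of unordered pairs $uv$ with ends in different parts and $G(u,v)\ne R(c(u),c(v))$. Then there are a set~$X$ of at most $5q$ vertices and $X$-predictors $A_P$, $P\in\cP$, such that
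\[
 \sum_{P\in\cP}\err(A_P,P)\le 26k.
\]
\end{lemma}

\begin{proof}
Write $M(u,v)=R(c(u),c(v))$. An ordered pair is \emph{split} if its ends are in different parts, and \emph{noisy} if it is split and $G$ and $M$ differ on it. There are $2k$ noisy pairs. Let $f(u,Y)$ be the number of $y\in Y$ for which $(u,y)$ is noisy.

We first define a random estimate $Z\colon V\times V\to\{0,1\}$ of~$M$, treating the columns one color at a time. Fix a color class~$U$. Let $Q_1,Q_2,\dots$ be its intersections with the parts of~$\cP$, in nonincreasing order of size and padded with empty sets. Let $B=U\setminus(Q_1\cup Q_2)$.
\begin{itemize}
\item For each $j\in\{1,2\}$ with $Q_j\neq\emptyset$, sample $z_j\in Q_j$ uniformly. Set $Z(u,v)=G(u,z_j)$ for all $u\in V$ and $v\in Q_j$.
\item If $B\ne\emptyset$, let $Y_j=Q_j\cup Q_{j+3}\cup Q_{j+6}\cup\cdots$ for $j=1,2,3$, so that $|Y_1|\ge|Y_2|\ge|Y_3|\ge|B|/3$. Sample each $y_j\in Y_j$ uniformly. For all $u\in V$ and $v\in B$, let $Z(u,v)$ be the majority of $G(u,y_1)$, $G(u,y_2)$, and $G(u,y_3)$.
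\end{itemize}
Call a split pair \emph{wrong} if $Z$ and $M$ differ on it. Fix $u\in V$. For $j\in\{1,2\}$, the expected number of wrong pairs $(u,v)$ with $v\in Q_j$ is $f(u,Q_j)$.

Now suppose that $(u,v)$ is wrong for some $v\in B$. Then at least two of the three votes differ from $M(u,v)$. The part containing~$u$ meets at most one of $Y_1,Y_2,Y_3$, so some pair $(u,y_j)$ is noisy. This event has probability at most
\[
 \sum_{j=1}^3\frac{f(u,Y_j)}{|Y_j|}\le\frac{3f(u,U)}{|B|}.
\]
Hence the expected number of wrong pairs $(u,v)$ with $v\in U$ is at most $4f(u,U)$. Summing over $u$ and~$U$, we can fix the samples so that at most $8k$ pairs are wrong. Let $X$ be the set of samples. Then $|X|\le 5q$, and row~$u$ of~$Z$ depends only on $N(u)\cap X$.

Next we construct~$A_P$. Group the vertices of~$P$ by their neighborhoods in~$X$, and choose a uniformly random representative in each group. If $u\in V$ has the same neighborhood in~$X$ as some group, let $r(u)$ be the representative of that group and set $A_P(u,v)=Z(v,r(u))$. Otherwise set $A_P(u,v)=0$. This is an $X$-predictor.

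Let $u\in P$ and $v\notin P$. If none of the split pairs $(v,r(u))$, $(r(u),v)$, and $(u,v)$ is wrong, then
\[
 A_P(u,v)=M(v,r(u))=M(r(u),v)=Z(r(u),v)=Z(u,v)=M(u,v).
\]
For each $u'\in P$, the expected number of $u\in P$ with $r(u)=u'$ is one. Therefore, over all choices of $P$, $u$, and~$v$, each of the three exceptions occurs at most $8k$ times in expectation. For some choice of representatives, the predictors thus differ from~$M$ on at most $24k$ split pairs. Adding the $2k$ noisy pairs gives the bound.
\end{proof}

We would like to apply Lemma~\ref{lem:sample} at every node of a model. There are too many nodes to guess all the samples, but we can list the possible guesses along a single path from the root. A linear program then assigns the vertices to these paths.

\begin{definition}[Construction]
Let $X_0$ be a set of at most $5md$ vertices. The rooted tree $\Gamma(X_0)$ has depth~$d$, and each node~$\pi$ carries a set $X_\pi\subseteq V$. The root~$\rho$ carries~$X_0$. A node~$\pi$ of depth less than~$d$ has one child~$\sigma$ for every triple $(A_\sigma,z_\sigma,X_\sigma)$, where $A_\sigma$ is an $X_\pi$-predictor, $z_\sigma$ is a vertex, and $X_\sigma$ is a set of at most $5md$ vertices.
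\end{definition}

The tree has polynomial size for fixed $d$ and~$m$. Our program has a variable $x_{v\pi}\ge 0$ for every vertex~$v$ and every node~$\pi$:
\begin{equation}\label{eq:lp}
\begin{aligned}
 \min\quad & \sum_{\sigma\ne\rho}\ \sum_{(u,v):\,A_\sigma(u,v)\ne G(u,v)}\max\{x_{u\sigma}-x_{v\sigma},0\}\\
 \text{s.t.}\quad & x_{v\rho}=1 \qquad\text{for all } v,\\
 & x_{v\pi}=\sum_{\sigma\text{ child of }\pi}x_{v\sigma}\qquad\text{for all $v$ and all internal nodes }\pi,\\
 & x_{v\sigma}=0\qquad\text{for all leaves $\sigma$ and all } v\ne z_\sigma.
\end{aligned}
\end{equation}
It becomes linear after we add one variable for each maximum.

\begin{lemma}\label{lem:value}
If $H^*$ is a graph on~$V$ with a $(d,m)$-model, then for some~$X_0$ the optimum of~\eqref{eq:lp} is at most $26(2d-1)\dist(G,H^*)$.
\end{lemma}

\begin{proof}
Let $t$ be an internal node of the model. Let $\cP_t$ consist of the sets $V_s$ for the children~$s$ of~$t$, together with $V\setminus V_t$ if this is nonempty. Extend the color of each vertex~$v$ by the depth of the lowest common ancestor of $v$ and~$t$. This uses at most $md$ colors.

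If $u$ and $v$ are in different parts of~$\cP_t$, then the depth of their lowest common ancestor is the smaller of the two recorded depths. Hence $H^*(u,v)$ is a symmetric function of their extended colors. Lemma~\ref{lem:sample} gives a set~$X_t$ of at most $5md$ vertices and $X_t$-predictors~$A_s$ with
\[
 \sum_{s\text{ child of }t}\err(A_s,V_s)\le 26k_t,
\]
where $k_t$ counts the pairs that are separated by~$\cP_t$ and on which $G$ and $H^*$ differ. A pair $uv$ is separated by~$\cP_t$ exactly when $t$ is on the path from $u$ to~$v$ in the model. This path has at most $2d-1$ internal nodes, so $\sum_t k_t\le(2d-1)\dist(G,H^*)$.

Let $X_0$ be the set obtained at the root, and set $X_s=\emptyset$ for every leaf~$s$. Embed the model in $\Gamma(X_0)$ from the top down, sending each nonroot node~$s$ to a triple $(A_s,z,X_s)$ with $z\in V_s$. Siblings have different images because their vertices~$z$ differ. Set $x_{v\pi}=1$ if $\pi$ is the image of a node~$s$ with $v\in V_s$, and $x_{v\pi}=0$ otherwise. This solution is feasible, and its value is the sum of $\err(A_s,V_s)$ over all nonroot nodes~$s$.
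\end{proof}

The rounding loses nothing, because we require only that its output have bounded width.

\begin{lemma}\label{lem:round}
Given a feasible solution of~\eqref{eq:lp} of value~$L$, one can construct in polynomial time a graph~$H$ with $\dist(G,H)\le L$ and a layout along which $H$ has width at most $2^{5md^2}$.
\end{lemma}

\begin{proof}
For an unordered pair $e=uv$, let $a_\sigma(e)$ be the total contribution of $(u,v)$ and $(v,u)$ to the term of~$\sigma$ in the objective. Let $\ell_\pi(e)$ be the sum of $a_\sigma(e)$ over the proper descendants~$\sigma$ of~$\pi$, and let $\mu_\pi(e)=\max\{x_{u\pi},x_{v\pi}\}$. For a set~$S$ of vertices that all satisfy $x_{v\pi}>0$, define
\[
 \Phi_\pi(S)=\sum_{e\in\binom S2}\frac{\ell_\pi(e)}{\mu_\pi(e)}.
\]
Then $\Phi_\rho(V)=L$.

We give a recursive procedure that takes such a pair $(\pi,S)$ and defines $H[S]$. It starts with $(\rho,V)$ and stops when $|S|=1$. Suppose that $|S|\ge2$. By the last constraint of~\eqref{eq:lp}, the node~$\pi$ is not a leaf. For a child~$\sigma$ of~$\pi$ and $\theta\in(0,1]$, let
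\[
 C=\{v\in S: x_{v\sigma}\ge\theta\},
\]
and let $b$ be the number of pairs $(u,v)\in C\times(S\setminus C)$ with $A_\sigma(u,v)\ne G(u,v)$. Choose $\sigma$ and $\theta$ such that $C\ne\emptyset$ and
\begin{equation}\label{eq:step}
 b+\Phi_\sigma(C)\le\Phi_\pi(S)-\Phi_\pi(S\setminus C).
\end{equation}
For $u\in C$ and $v\in S\setminus C$, make $uv$ an edge of~$H$ exactly when $A_\sigma(u,v)=1$. Then recurse on $(\sigma,C)$ and, if $C\ne S$, on $(\pi,S\setminus C)$.

To see that such a choice exists, sum both sides of~\eqref{eq:step} over~$\sigma$ and integrate over~$\theta$. A pair $e\subseteq S$ meets~$C$ for a set of thresholds of measure $\mu_\sigma(e)$, and lies inside~$C$ for a set of at most that measure. It therefore contributes at most
\[
 \sum_\sigma\bigl(a_\sigma(e)+\ell_\sigma(e)\bigr)=\ell_\pi(e)
\]
to the left side. To the right side it contributes
\[
 \frac{\ell_\pi(e)}{\mu_\pi(e)}\sum_\sigma\mu_\sigma(e)\ge\ell_\pi(e),
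\]
by the second constraint of~\eqref{eq:lp}. Both sides of~\eqref{eq:step} vanish when $C=\emptyset$, and the choices with $C\neq\emptyset$ have positive measure. Hence one of the latter satisfies~\eqref{eq:step}.

It suffices to try the positive thresholds $\theta=x_{v\sigma}$. Each call either splits its set or moves it one level down, so there are $O(dn)$ calls. By induction and~\eqref{eq:step}, the graphs $G[S]$ and $H[S]$ differ in at most $\Phi_\pi(S)$ pairs. In particular, $\dist(G,H)\le L$.

The distinct sets occurring in the calls form a layout. Consider a call $(\pi,S)$, and let $X$ be the union of the sets $X_{\pi'}$ over the internal nodes~$\pi'$ of $\Gamma(X_0)$ on the path from $\rho$ to~$\pi$, ends included. Then $|X|\le5md^2$. A vertex $v\notin S$ was separated from all of~$S$ in one earlier call, at such a node~$\pi'$. For the $X_{\pi'}$-predictor~$A$ used in that call, either $H(u,v)=A(u,v)$ for all $u\in S$, or $H(u,v)=A(v,u)$ for all $u\in S$. Thus $N(u)\cap X$ determines the neighbors of~$u$ outside~$S$ in~$H$, which bounds the width.
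\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reduction}]
Solve~\eqref{eq:lp} for every~$X_0$, and apply Lemma~\ref{lem:round} to a solution of smallest value. Lemma~\ref{lem:value} bounds this value. The algorithm also returns a layout of bounded width.
\end{proof}

\section{The Approximation Scheme}

A layout of the input need not resemble a model of the optimal solution. In particular, one node of the layout may divide arbitrarily many subtrees of the model. We show that all but a bounded number of these subtrees can be broken up at negligible cost.

A set \emph{crosses} a node~$t$ of a layout if it has vertices both inside and outside~$V_t$. For a graph~$D$ and a partition~$\cP$ of its vertices, $\cut_D(\cP)$ is the number of edges whose ends are in different parts. The counting in the next proof follows that of the dyadic maximal inequality.

\begin{lemma}\label{lem:refine}
Let $D$ have width at most~$w$ along a layout~$T$, and let $\epsilon>0$. Every partition~$\cP$ of $V(D)$ has a refinement~$\cQ$ such that $\cut_D(\cQ)\le(1+\epsilon)\cut_D(\cP)$ and every node of~$T$ is crossed by at most $w(2+\epsilon)/\epsilon$ parts of~$\cQ$.
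\end{lemma}

\begin{proof}
Let $\delta=\epsilon/(2+\epsilon)$. For $u\in V_s$, let $K_s(u)$ be the $s$-class of~$u$. A vertex $u\in V_t$ in a part $P\in\cP$ is \emph{light at~$t$} if
\[
 |P\cap K_s(u)|<\delta|K_s(u)|
\]
for some node~$s$ on the path from $u$ to~$t$, ends included.

Consider an edge $uv$ inside a part of~$\cP$. Let $a$ and $b$ be the children of the lowest common ancestor of its ends, with $u\in V_a$ and $v\in V_b$. We \emph{discard} the edge if $u$ is light at~$a$ or $v$ is light at~$b$, and we \emph{keep} it otherwise. Let $\cQ$ be the partition into components of the graph of kept edges. It refines~$\cP$, and every newly cut edge is discarded.

We count the discarded edges. Every edge of~$D$ belongs to exactly one complete bipartite graph between an $a$-class~$K$ and a $b$-class~$K'$, where $a$ and $b$ are siblings. Fix such $K$ and~$K'$, and a part~$P$. Consider the classes $J\subseteq K$, at $a$ or at its descendants, with $|P\cap J|<\delta|J|$. Any two classes are nested or disjoint. Hence the maximal such~$J$ are pairwise disjoint, and they cover the vertices of $P\cap K$ that are light at~$a$. Each of them satisfies
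\[
 |P\cap J|\le\frac{\delta}{1-\delta}|J\setminus P|=\frac\epsilon2|J\setminus P|.
\]
So at most $\frac\epsilon2|K\setminus P|$ vertices of $P\cap K$ are light at~$a$. The number of edges between $K$ and $K'$ discarded because of their end in~$K$ is therefore at most
\[
 \frac\epsilon2\sum_{P\in\cP}|K\setminus P|\cdot|K'\cap P|.
\]
The sum is exactly the number of edges between $K$ and $K'$ that are cut by~$\cP$. The same bound holds for the ends in~$K'$. Altogether, at most $\epsilon\cut_D(\cP)$ edges are discarded.

Now fix a node~$t$. A part of~$\cQ$ that crosses~$t$ contains a kept edge $uv$ with $u\in V_t$ and $v\notin V_t$. Assign to this part the pair $(K_t(u),P)$, where $u\in P\in\cP$. Since $u$ is not light at~$t$, the part~$P$ contains at least a $\delta$ fraction of $K_t(u)$. Hence at most $w/\delta$ different pairs occur.

It remains to show that the assignment is injective. Suppose that kept edges $uv$ and $u'v'$ give the same pair, and let $a$ and $b$ be the siblings associated with~$uv$. The node~$a$ is $t$ or an ancestor of~$t$. The vertex~$u'$ is not light at~$t$, and from $t$ upward it has the same classes as~$u$. Since $u$ is not light at~$a$, neither is~$u'$. Moreover, $u'v$ is an edge inside~$P$, because $u$ and $u'$ are in the same $t$-class. As $v$ is not light at~$b$, this edge is kept. Thus $u$ and $u'$ are in the same part of~$\cQ$.
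\end{proof}

Breaking up parts may take a graph out of the target class, for example if the class limits the number of clusters. To control this, we keep track of small induced subgraphs. We use the theorem of Ganian et al.~\cite{shrub} that, for fixed $d$ and~$m$, the graphs with a $(d,m)$-model contain no infinite antichain under the induced subgraph relation. It has the following standard consequence.

\begin{proposition}\label{prop:finite}
Every hereditary class of bounded shrub-depth is defined by finitely many forbidden induced subgraphs.
\end{proposition}

\begin{proof}
Suppose that all graphs in the class have $(d,m)$-models. Let $F$ be a minimal graph outside the class, and let $v\in V(F)$. In a model of $F-v$, split each color according to adjacency to~$v$, and add $v$ as a leaf with a new color. This is a $(d,2m+1)$-model of~$F$. The minimal graphs outside the class form an antichain, so there are finitely many of them.
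\end{proof}

The \emph{$h$-profile} of a vertex-colored graph is the set of its induced subgraphs on at most $h$ vertices, up to color-preserving isomorphism. For a fixed $h$ and a fixed number of colors, there are finitely many $h$-profiles.

\begin{lemma}\label{lem:structure}
For all $d\ge0$, $m,w,h\ge1$, and $\epsilon>0$, there is a constant~$W$ with the following property. Let $H$ have width at most~$w$ along a layout~$T$. Let $H^*$ be a graph on the same vertex set that has a $(d,m)$-model with coloring~$c$. Then there is a graph~$H'$ on this vertex set such that
\begin{enumerate}
\item[(i)] $\dist(H,H')\le(1+\epsilon)\dist(H,H^*)$;
\item[(ii)] $H'$ has width at most~$W$ along~$T$; and
\item[(iii)] the $h$-profile of $(H',c)$ is contained in that of $(H^*,c)$.
\end{enumerate}
\end{lemma}

\begin{proof}
We use induction on~$d$, with the other parameters fixed, and write $W_d$ for the constant. If $d=0$, there is only one vertex, and we take $W_0=1$.

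Let $d\ge1$, and let $\cP$ be the partition given by the children of the root of the model. There is a symmetric matrix~$R$ with $H^*(u,v)=R(c(u),c(v))$ whenever $u$ and $v$ are in different parts. Let $D$ be the graph of \emph{all} pairs $uv$, inside or between parts, with $H(u,v)\ne R(c(u),c(v))$. It has width at most $wm$ along~$T$, and
\begin{equation}\label{eq:decompose}
 \dist(H,H^*)=\cut_D(\cP)+\sum_{P\in\cP}\dist(H[P],H^*[P]).
\end{equation}

The profile of a part~$P$ is the $h$-profile of $(H^*[P],c)$. Call $P$ \emph{rare} if fewer than $h$ parts have its profile. There are at most $h\tau$ rare parts, where $\tau$ is the number of $h$-profiles with $m$ colors. Apply Lemma~\ref{lem:refine} to $D$ and~$\cP$, and then reunite the pieces of each rare part. The result is a refinement~$\cQ$ of~$\cP$ that contains every rare part and satisfies $\cut_D(\cQ)\le(1+\epsilon)\cut_D(\cP)$. Every node of~$T$ is crossed by at most
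\[
 p=\lceil wm(2+\epsilon)/\epsilon\rceil+h\tau
\]
of its parts.

For each $Q\in\cQ$, the graph $H^*[Q]$ has a $(d-1,m)$-model with coloring~$c$. Let $H'[Q]$ be the graph given by the induction hypothesis for $H[Q]$ and $H^*[Q]$. For $u$ and $v$ in different parts of~$\cQ$, set $H'(u,v)=R(c(u),c(v))$.

For (i), we have
\begin{align*}
 \dist(H,H')&=\cut_D(\cQ)+\sum_{Q\in\cQ}\dist(H[Q],H'[Q])\\
 &\le(1+\epsilon)\Bigl(\cut_D(\cP)+\sum_{Q\in\cQ}\dist(H[Q],H^*[Q])\Bigr).
\end{align*}
Since $\cQ$ refines~$\cP$, this is at most $(1+\epsilon)\dist(H,H^*)$ by~\eqref{eq:decompose}.

For (ii), consider a node~$t$ and a vertex $u\in V_t$ in a part $Q\in\cQ$. If $Q$ does not cross~$t$, then $c(u)$ determines the neighbors of~$u$ outside~$V_t$. Otherwise they are determined by $Q$, by $c(u)$, and by the neighbors of~$u$ in $Q\setminus V_t$. Thus we may take $W_d=m+pmW_{d-1}$.

For (iii), let $S$ be a set of at most $h$ vertices. To each part $Q\in\cQ$ meeting~$S$, assign a part $\varphi(Q)\in\cP$ with the same profile as the part of~$\cP$ that contains~$Q$. We can make $\varphi$ injective: a rare part is assigned to itself, and every other profile is available at least $h$ times. By induction, $H'[S\cap Q]$ has a color-preserving induced copy in $H^*[Q]$, and hence also in $H^*[\varphi(Q)]$. These copies lie in different parts of~$\cP$, so the adjacencies between them are given by~$R$, just as in~$H'$. Together they form a copy of $H'[S]$ in~$H^*$.
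\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:ptas}]
Let $H$ be the input graph, on $n$ vertices, and let $T$ be a layout along which it has constant width~$w$. By Proposition~\ref{prop:finite}, the class~$\cC$ is defined by forbidden induced subgraphs on at most $h$ vertices, for some constant~$h$. Apply Lemma~\ref{lem:structure} with an optimal solution as~$H^*$. By (iii), the resulting graph~$H'$ is in~$\cC$. By (i) and (ii), it suffices to find a member of~$\cC$ that is at least as close to~$H$ as every member of width at most~$W$ along~$T$.

Consider the following way of building, for each node~$t$, a graph on~$V_t$ with labels from $\{1,\dots,W\}$. A leaf receives any label. At a node with children $a$ and~$b$, take the disjoint union of their graphs and choose a set~$B$ of ordered pairs of labels. Join $u\in V_a$ to $v\in V_b$ exactly when their pair of labels is in~$B$. Then relabel $V_a$ and $V_b$, each by a map from labels to labels. Every graph of width at most~$W$ along~$T$ can be built in this way, by using its $t$-classes as the labels at~$t$.

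The \emph{signature} of a labeled graph on~$V_t$ consists of its $h$-profile, with the labels as colors, and the number of vertices of each label in each $t$-class of~$H$. There are $O(n^{wW})$ signatures. At an internal node there are constantly many choices of~$B$ and the two maps. Together with the signatures at the children, such a choice determines the signature at the parent. It also determines the number of pairs between $V_a$ and $V_b$ on which the new graph differs from~$H$, because $H$ is constant between an $a$-class and a $b$-class.

We can therefore compute bottom-up, for each node~$t$ and each attainable signature, a graph built in this way with that signature that is closest to $H[V_t]$. At the root, we return the best entry whose profile contains no forbidden graph. The running time is $n^{O(wW)}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:main}]
Choose $m$ such that every graph in~$\cC$ has a $(d,m)$-model. Let $k=\OPT_\cC(G)$ and $\alpha=26(2d-1)$. Theorem~\ref{thm:reduction} gives a graph~$H$ of bounded width, with a layout, such that $\dist(G,H)\le\alpha k$. By the triangle inequality, $\OPT_\cC(H)\le(\alpha+1)k$. Apply Theorem~\ref{thm:ptas} to~$H$ with $\epsilon=1/(\alpha+1)$. It returns $H'\in\cC$ with $\dist(H,H')\le(\alpha+2)k$. Hence
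\[
 \dist(G,H')\le(2\alpha+2)k=(104d-50)k.\qedhere
\]
\end{proof}

\section{One-sided problems and discussion}

\subsection{Deletion and completion}

In a deletion problem, a missing edge is a hard constraint, however little it would cost to insert. A small part of the input can thus impose an NP-hard condition on a much larger part. As in~\cite{caoxu}, we exploit this by joining the instance to large cliques.

\begin{proof}[Proof of Theorem~\ref{thm:one-sided}]
The class~$\mathcal{B}$ is closed under complementation, so it suffices to consider deletion. It is NP-hard to decide whether the vertices of a graph~$F$ can be partitioned into three cliques, as this is $3$-coloring of the complement. Let $r=|V(F)|$, where we may assume $r>432$, and let $t=3r^{\lceil2/\epsilon\rceil}$. Form $G$ by adding three disjoint cliques of size~$t$, with no edges between them, and joining all their vertices to all vertices of~$F$. Then $n=3t+r\le4t$.

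If $F$ has the required partition, attach one of its cliques to each new clique and delete all edges between the three resulting sets. This gives a graph in~$\mathcal{B}$ at cost at most $2tr+r^2\le3tr$.

Conversely, suppose that fewer than $\binom{t/3}{2}$ deletions give a graph with a $(1,3)$-model. Each color class is then a clique or an independent set. Each new clique has at least $t/3$ vertices of one color, and by the bound on the cost this color class is a clique. No clique of~$G$ meets two of the new cliques. Hence all three color classes are cliques, and they induce the required partition of~$F$.

Since $\binom{t/3}{2}\ge t^2/36$, the ratio between the two cases is at least $t/(108r)\ge n/(432r)$. This exceeds $n^{1-\epsilon}$, because $n^\epsilon\ge r^2>432r$.
\end{proof}

\subsection{Beyond bounded shrub-depth}

In Theorem~\ref{thm:main}, shrub-depth cannot be replaced by clique-width, or even by pathwidth. Let $I$ be an undecidable set of integers greater than two. The graphs whose components are paths, or cycles with lengths in~$I$, form a hereditary class of pathwidth two. An approximation algorithm with any ratio would recognize this class, and would therefore decide~$I$. Heredity cannot be dropped either, as shown by the edgeless graphs together with the complete graphs whose orders are in~$I$.

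The first example relies on an infinite antichain. Does editing have a constant-factor approximation for every hereditary class that remains well-quasi-ordered when its vertices are labeled? We also do not know whether the ratio in Theorem~\ref{thm:main} has to grow with~$d$. In our proof it does so only in Lemma~\ref{lem:value}, where a modified pair is charged at every node between its ends.

\end{document}
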